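# Non-linear similarity for cyclic groups: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Hambleton–Pedersen theorem that topological equivalence of representations of a finite cyclic group is decided by congruences in the weights and by Reidemeister torsion. One criterion covers every stabilizing representation $W$. It recovers their Theorems A and B. It also contains congruences missing from their Theorem C, and we give counterexamples to their Theorems C, D and E as stated.

## 1. The theorem

Write $V\sim_t V'$ if two real representations are equivariantly homeomorphic. The classification problem goes back to de Rham. Cappell and Shaneson [CS] found the first non-isomorphic examples. Hsiang–Pardon [HsP] and Madsen–Rothenberg [MR] showed that there are none for groups of odd order. Further results appear in [CSSW] and [CSSWW].

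The most general result is the main theorem of Hambleton and Pedersen [I, II]. Let $G$ be cyclic, let $V_1,V_2$ be free representations, and let $W$ be arbitrary. The theorem says that $V_1\oplus W\sim_tV_2\oplus W$ is decided by explicit congruences in the weights and by the ratio $\Delta(V_1)/\Delta(V_2)$ of Reidemeister torsions, up to an algebraically described indeterminacy. The two papers total 96 pages, and I know of no other proof.

### Notation

Let $|G|=2^rq>2$ with $q$ odd; smaller groups are trivial to treat. Let $G_j$ be the subgroup of order $2^jq$, and let $\mathbb R_-$ be the sign representation. Fix a faithful character $t$ and write
$$V_1=t^{a_1}+\dots+t^{a_k},\qquad V_2=t^{b_1}+\dots+t^{b_k},\qquad k\ge1 .$$
If $\prod a_i\equiv-\prod b_i \pmod{|G|}$, replace $b_1$ by $-b_1$. When $\prod a_i\equiv\prod b_i$, there is a $G$-homotopy equivalence $f:S(V_2)\to S(V_1)$ of degree one, unique up to $G$-homotopy. Its Whitehead torsion is $u=\Delta(V_1)/\Delta(V_2)$ [Mi].

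Put $\gamma(\zeta)=(\zeta+1)/(\zeta-1)$ and
$$\rho(g)=\prod_i\gamma\big(t(g)^{a_i}\big)-\prod_i\gamma\big(t(g)^{b_i}\big)\quad(g\ne1),\qquad\rho(1)=0 .$$

### The congruences

Call $\varphi:G\to\mathbb C$ *$k$-symmetric* if $\varphi(g^{-1})=(-1)^k\varphi(g)$. The function $\rho$ is $k$-symmetric.

Let $C=\langle s\rangle\le G$ have even order, and let $K=\langle s^2\rangle$. For each $e$ dividing $|K|$, take one character from each conjugate pair of order $e$ on $K$, and choose one extension of it to $C$. Call the resulting set $X_e$. Put
$$m_\chi=\frac1{|G|}\sum_{g\in C\setminus K}\varphi(g)\overline{\chi(g)} .$$
A $k$-symmetric function $\varphi$ is **admissible on $C$** if:

- **(a)** The $m_\chi$ are integers, with constant parity $\pi_e\in\{0,1\}$ on each $X_e$. For $e\le2$ they are divisible by $8$.
- **(b)** $\pi_{pe}=\pi_e$ whenever $p$ is prime, $pe$ divides $|K|$, and $-1$ is a power of $p$ modulo the prime-to-$p$ part of $e$.
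- **(c)** $\sum_{\chi\in X_e}m_\chi\equiv\pi_e\eta_e\pmod4$ for $e>2$.

The constant $\eta_e$ is needed only when $\pi_e=1$. By (a) and (b), $e$ is then neither a prime power nor twice one. So the quotient $\mathbb Z[\zeta_e]$ of $\mathbb ZK$ has a unit $1-\xi$ for which $(1-\xi)/(1-\bar\xi)=-\xi$ generates its roots of unity. Some power $a$ of this unit therefore makes all the numbers $i^k\chi(s)\chi(a)$, $\chi\in X_e$, real. Let $\eta_e$ be the sum of their signs.

### The indeterminacy

This is the one introduced in [II]. Let $\mathcal C_W=\mathcal C_{W,G}(\mathbb Z)$ be the category of free $\mathbb ZG$-modules with bounded control over $W$, with involution twisted by $\det W$. Inclusion of the origin sends $u$ to a Tate cohomology class $\{u\}\in\hat H^{\dim W}(\mathrm{Wh}(\mathcal C_W))$. Let
$$\delta^2:\hat H^{\dim W}(\tilde K_0(\mathcal C_W))\to\hat H^{\dim W}(\mathrm{Wh}(\mathcal C_W))$$
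be the double coboundary, which is the composite of the two Rothenberg maps.

**Theorem 1.** *Let $W^G=0$ and $\nu\ge0$. Then $V_1\oplus W\oplus\mathbb R^\nu\sim_tV_2\oplus W\oplus\mathbb R^\nu$ if and only if:*

1. *$\prod a_i\equiv\prod b_i\pmod{|G|}$, and $f/G$ has trivial topological normal invariant;*
2. *$\rho(g)=0$ unless $-1$ is an eigenvalue of $g$ on $W$;*
3. *$\rho$ is admissible on $G_1,\dots,G_r$;*
4. *$\{u\}=0$ if $\nu=0$, and $\{u\}\in\operatorname{im}\delta^2$ if $\nu=1$.*

Conditions (1)–(3) are explicit in the weights. To see this for (1), recall that normal invariants are detected on Sylow covers. If $\rho$ vanishes on a subgroup, then $V_1\cong V_2$ there [AB, proof of 7.27], so (2) settles the odd primes. At $2$, vanishing is given by Young's congruences in the symmetric functions of the $a_i^2$ and $b_i^2$ [Y, Theorem 1.2], just as in [II].

Thus Theorem 1 is the main theorem of [I, II], for every stabilizing representation.

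### What is new

The use of bounded transfers and the form of (4) are due to Hambleton and Pedersen. The following are new.

- One induction on the summands of $W$ reduces the kernel of the transfer to the case of one character (§4). It replaces their induction over subgroups, Mayer–Vietoris argument, bounded antistructures and braids of iterated transfers.
- The torsion condition then needs only representations of dimension at most four (§5).
- Three shears replace equivariant engulfing (§6).
- Condition (3) corrects their detailed statements (§7).

No result of [I] or [II] is used.

## 2. Standard facts

Undecorated $L$ means quadratic $L^{\langle-\infty\rangle}$. We write $R(K)$ for the character ring and $\operatorname{sign}$ for the multisignature. A complex character is also regarded as a real representation of dimension two.

**F1. Excision** [CP, HP04]. Bounded $K$- and $L$-theory of a $G$-cone are reduced $G$-homology theories of its one-point compactification $X$. Their values on $G/K_+$ are the $K$- and $L$-theory of $\mathbb ZK$. Write $L_n(X)$ for the groups and $\mathbf{Wh}(X)$ for the Whitehead spectrum, and abbreviate $S^W$ to $W$. On $G/K_+$, the groups $\mathrm{Wh}_1,\mathrm{Wh}_0,\mathrm{Wh}_{-1}$ are $\mathrm{Wh}(K),\tilde K_0(\mathbb ZK),K_{-1}(\mathbb ZK)$.

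**F2. Decorations** [R92, WW]. For a cone, $\mathbf L^s,\mathbf L^h,\mathbf L^p$ are the fibres of natural maps from $\mathbf L$ to the Tate spectra of $\tau_{\le1}\mathbf{Wh}$, $\tau_{\le0}\mathbf{Wh}$, $\tau_{\le-1}\mathbf{Wh}$. Moreover $L^h_n(W)=L^s_{n+1}(W\oplus\mathbb R)$ and $L^p_n(W)=L^h_{n+1}(W\oplus\mathbb R)$.

**F3. Transfer** [HP91]. Product with $W$ gives natural maps
$$T_W:L_n(X)\to L_{n+\dim W}(X\wedge S^W),$$
which twist the orientation character by $\det W$. They respect decorations, induction and restriction. They satisfy $T_{W\oplus W'}=T_WT_{W'}$ and are isomorphisms for trivial $W$.

Write $c$ for the map induced by $S^0\subset S^W$. On $K$-groups $T_W=c$, because the cone on each simplex of $S(W)$ has an Eilenberg swindle. For free $U$, the spectrum $\mathbf{Wh}(S(U)_+\wedge S^W)$ is contractible. Hence
$$c,\ T_U:\ \mathbf{Wh}(W)\to\mathbf{Wh}(W\oplus U)\ \text{ are equivalences and agree on homotopy groups.}\tag{2.1}$$
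In particular $\delta^2$ is $2$-periodic.

**F4. Cyclic groups** [O, Ca, W76, Bak, HT]. Let $K$ be cyclic.

- $SK_1(\mathbb ZK)=0$, and the units of finite order are $\pm K$.
- $\tilde K_0$ is finite. The group $K_{-1}$ is free abelian, and is zero for $2$-groups. The lower $K$-groups vanish.
- $L^s_{2k}$ and $L^p_{2k}$ are detected by $\operatorname{sign}$, apart from the Arf element induced from $L_2(\mathbb Z)$. Also $\operatorname{sign}L^s_{2k}=\{4(\psi+(-1)^k\bar\psi):\psi\in R(K)\}$.
- $L_1^s=L_1^p=0$, and $L^p_3$ is induced from the Sylow $2$-subgroup.
- $L_1^s(\mathbb ZK^-)=0$ for the nontrivial orientation character.

**F5. Splitting in codimensions one and two.** Let $L_*(A,\kappa)$ denote $L$-theory with symmetry unit $\kappa$. Scaling forms changes $\kappa$ by the square of a group element.

- If $H$ has index two and $s\notin H$, then $L_*(\mathbb R_-)=L_*(\mathbb ZH\to\mathbb ZG^-)$. The kernel of $T_{\mathbb R_-}$ on $L_n(\mathbb ZG)$ is the image of $L_n(\mathbb ZH,s^{-2})$ under induction and scaling by $s$ [W70, §12C; R81, §7.6].
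- For a character $\lambda$, let $\Gamma=\{(g,x)\in G\times\mathbb R:\lambda(g)=e^{2\pi ix}\}$ and $z=(1,1)$. Then $L_*(S(\lambda)_+)=L_*(\mathbb Z\Gamma)$, and $T_\lambda$ is the disc bundle transfer. There is a long exact sequence [R81, 7.8.12]
$$\cdots\to L_n(\mathbb Z\Gamma,z)\xrightarrow{z\mapsto1}L_n(\mathbb ZG)\xrightarrow{T_\lambda}L_{n+2}(\lambda)\to\cdots .$$

The $\langle-\infty\rangle$ versions follow from the cited ones by crossing with tori.

**F6. Idempotents.** After localization at $2$, the Burnside ring has orthogonal idempotents $\varepsilon_d$, for $d\mid q$, with sum $1$. They act on all the groups above. The idempotent $\varepsilon_d$ multiplies multisignatures by the indicator function of the elements whose order has odd part $d$. If $|G'|=2^rd$, then $\varepsilon_d\operatorname{Ind}_{G'}^G\operatorname{Res}_{G'}^G=(q/d)\varepsilon_d$. Finally, $\varepsilon_q$ kills everything induced from subgroups that do not contain $G_0$.

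## 3. One character

**Lemma 2.** *Let $K$ be cyclic and $\kappa\in\pm K$. Let $(\beta_e)$ be a $\kappa$-hermitian Witt class over $\mathbb QK=\prod_e\mathbb Q(\zeta_e)$, with rank parities $\pi_e$. It comes from $L_0(\mathbb ZK,\kappa)$ if and only if:*

- *$\pi_e=0$ for $e\le2$, and (b) holds;*
- *each $\beta_e-\pi_e\langle a\rangle$ is trivial at all finite primes, where $\langle a\rangle$ is a rank one form given by a unit of $\mathbb Z[\zeta_e]$.*

*Moreover, $\operatorname{sign}$ is injective on $L_{2k}(\mathbb ZK)$ apart from the Arf element, and elements with multisignature in $2R(K)$ come from $L^p_{2k}(\mathbb ZK)$.*

*Proof.* Arithmetic excision [R81, Ch. 3] identifies the relative groups of $\mathbb ZK\to\mathbb QK$ with the sum of those of $\mathbb Z_pK\to\mathbb Q_pK$. The last three rings have no negative $K$-theory, and the semisimple ones have no odd $L$-groups. So a rational class lifts if and only if it lifts at every $p$. The kernel of rationalization is the sum of the local kernels.

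A block $B$ of $\mathbb Z_pK$ is a complete local ring, and it has the quadratic $L$-groups of its residue field. It involves the components $e=bp^i$ for one $b$ prime to $p$. There are three cases.

*Case 1: $-1$ is not a power of $p$ modulo $b$.* The involution interchanges blocks in pairs. All the local groups vanish.

*Case 2: $-1$ is a power of $p$ modulo $b$, and $b>2$.* The residual involution is nontrivial, so $L_0(B,\kappa)=\mathbb Z/2$, detected by rank. The quadratic extensions in the components are unramified, so each has exactly one unimodular class of each parity. This gives the stated conditions at $B$, and no kernel.

*Case 3: $b\le2$.* Suppose a real character $\chi$ of $B$ has $\chi(\kappa)=1$. Then $\chi$ identifies $L_0(B,\kappa)$ with $L_0(\mathbb Z_p)$, which injects into $L_0(\mathbb Q_p)$. Global classes map to zero in it, since $E_8$ is hyperbolic at $p$.

If there is no such $\chi$, we can scale to $\kappa=-1$. The local group is then zero, or is generated by the Arf element when $p=2$. That element dies rationally. Either way, the condition at $B$ is local triviality.

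This proves the first statement. For $\kappa=\pm1$ it also shows that only the Arf element dies rationally.

A class with even multisignature has all $\pi_e=0$. It is thus represented on a free $\mathbb QK$-module and is hyperbolic at every finite prime. Patching unimodular local lattices gives a projective representative. If the multisignature is zero, the rational class is zero by the Hasse principle. ∎

For even $n$, put $\Lambda_n(\lambda)=\operatorname{sign}\ker\big(T_\lambda:L_n(\mathbb ZG)\to L_{n+2}(\lambda)\big)$.

**Lemma 3.**

*(i) The map $T_W$ is an isomorphism on $L_*(X)$ if every isotropy group away from the base point acts on $W$ through a group of odd order.*

*(ii) If $\lambda$ has even order, then $\Lambda_{2k}(\lambda)$ consists of the $k$-symmetric functions supported on $\lambda^{-1}(-1)$ and admissible on $\lambda^{-1}(\pm1)$. It is contained in $\Lambda_{2k}(\lambda^q)$. If $\lambda$ has order two, it equals $\operatorname{sign}\ker T_{\mathbb R_-}$.*

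*Proof.* Let $\lambda$ have order $\ell$ and kernel $K$. Then $\Gamma=K\times\langle y\rangle$ and $z=\kappa y^\ell$ with $\kappa\in K$.

If $\ell$ is odd, scale $z$ to $y'=\kappa y$. The groups $L_*(\mathbb Z[K\times\langle y'\rangle],y')$ are those that F5 attaches to the trivial character of $K$, so they vanish. Hence $T_\lambda$ is an isomorphism. Induction on cells gives (i).

If $\ell$ is even, scale $z$ to $\kappa$. The Shaneson–Ranicki splitting gives
$$L_{2k}(\mathbb Z\Gamma,z)\cong L_{2k}(\mathbb ZK,\kappa)\oplus L_{2k-1}(\mathbb ZK,\kappa).$$
The second summand has zero multisignature, because $L_{\rm odd}(\mathbb RK,\kappa)=0$. The first maps to $L_{2k}(\mathbb ZG)$ by induction and scaling by an element $s$ with $\lambda(s)=-1$. This gives the last two assertions of (ii).

For a form $\beta$ in the first summand, $m_\chi$ is the signature of $i^k\chi(s)\chi(\beta)$, up to an overall sign. By the Hasse–Minkowski and Landherr theorems [Sch], the Witt classes that are trivial at all finite primes have exactly the following signatures:

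- over $\mathbb Q$, in the symmetric case, the multiples of $8$;
- over $\mathbb Q(\zeta_e)$ with $e>2$, the families of even integers with sum divisible by $4$.

In the skew case over $\mathbb Q$, $k$-symmetry already forces $m_\chi=0$. So the conditions of Lemma 2 become (a)–(c). ∎

**Lemma 4.** *If $n$ is even, $\sigma\in L_n(\mathbb ZG)$ and $T_\mu\sigma=c\sigma'$, then $\operatorname{sign}\sigma'=\gamma(\mu)\operatorname{sign}\sigma$ outside $\ker\mu$.*

*Proof.* Let $\mu$ have order $\ell>1$. Let $G$ act on the Fermat curve $F$ of degree $\ell$ by multiplying one coordinate by $\mu$. There are $\ell$ fixed points, each with tangent representation $\mu$. All other points have isotropy $\ker\mu$.

At each fixed point, the product $\sigma\times F\in L_{n+2}(F_+)$ collapses to $T_\mu\sigma$. After subtracting a copy of $\sigma'$ at each fixed point, it therefore comes from $F\setminus F^G$. So $\sigma\times F-\ell\sigma'\in L_{n+2}(\mathbb ZG)$ is rationally induced from $\ker\mu$.

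For $g\notin\ker\mu$, the $G$-signature theorem gives $\operatorname{sign}(g,F)=\ell\gamma(\mu(g))$. The lemma follows because multisignatures multiply. (Other conventions change $\gamma$ by a harmless sign.) ∎

## 4. The kernel of the transfer

**Proposition 5.** *For any $W$, the following sets are equal:*

- *$\operatorname{sign}\ker T_W$, for $T_W$ defined on $L_{2k}(\mathbb ZG)$;*
- *$\sum_\lambda\Lambda_{2k}(\lambda)$, summed over the characters in $W\otimes\mathbb C$;*
- *the set of $k$-symmetric functions satisfying (2) and (3).*

*Proof.* The second set lies in the first by F3 and Lemma 3.

**Step 1: removing one summand.** Let $W'$ be a sum of characters. Let $\mu$ be a character whose order has $2$-part at least as large as all of theirs. We claim that
$$T_{\mu\oplus W'}\sigma=0\quad\Longrightarrow\quad T_\mu\sigma=c\sigma'\ \text{ for some }\sigma'\in\ker T_{W'}.\tag{4.1}$$

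Apply $T_{W'}$ to the exact sequence of $S(\mu)_+\to S^0\to S^\mu$. It is an isomorphism on the $S(\mu)$ terms, by Lemma 3(i). So $T_\mu\sigma$ has zero boundary, and equals $c\sigma''$ for some $\sigma''$. Since $cT_{W'}\sigma''=0$, the element $T_{W'}\sigma''$ is the image of $T_{W'}\xi$ for some $\xi\in L_*(S(\mu)_+)$. Subtracting the image of $\xi$ from $\sigma''$ gives $\sigma'$.

**Step 2: multiplication by $\gamma(\mu)$.** In (4.1), take $W'=\lambda$ and $\sigma\in\ker T_\lambda$. On $\lambda^{-1}(-1)$ the values of $\mu$ have even order. Lemmas 3 and 4 therefore give $\operatorname{sign}\sigma'=\gamma(\mu)\operatorname{sign}\sigma$, with both sides zero off that set. Thus we have a map
$$\gamma(\mu):\Lambda_n(\lambda)\to\Lambda_{n+2}(\lambda).\tag{4.2}$$

If a root of unity $\zeta$ has order greater than $2$, then $\gamma(\zeta)$ is a unit at all primes over $2$. If $4$ divides its order, then $\gamma(\zeta)$ is an algebraic unit. The inverse of such a unit is a polynomial in it, and $\Lambda_{n+4}=\Lambda_n$. Applying this to $\gamma(\mu)^2$ shows that (4.2) is bijective whenever $\gamma(\mu)$ takes unit values on the support. The same holds $2$-locally on each $\varepsilon_d$-component.

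**Step 3: the induction.** Localize at $2$. We show that $T_W\sigma=0$ implies $\operatorname{sign}\sigma\in\sum\Lambda(\lambda)$. We may replace $W$ by $W\otimes\mathbb C$ and assume $\sigma=\varepsilon_d\sigma$.

If all summands have odd order, then $T_W$ is injective. Otherwise write $W=\mu\oplus W'$ as in Step 1, and choose $\sigma'=\varepsilon_d\sigma'$ as in (4.1). By induction on the number of summands,
$$\operatorname{sign}\sigma'=\sum_{\lambda\subset W'}\varphi_\lambda,\qquad\varphi_\lambda\in\varepsilon_d\Lambda_{2k+2}(\lambda).$$

Each $\varepsilon_d\Lambda(\lambda)$ is supported on elements of a single order. On these, either $\mu=-1$ or $\gamma(\mu)$ is a unit at $2$. The terms of the first kind add up to zero, because $\operatorname{sign}\sigma'$ vanishes where $\mu=-1$ by Lemma 4. By Step 2, each remaining term is $\gamma(\mu)\operatorname{sign}\sigma_\lambda$ with $\sigma_\lambda\in\ker T_\lambda$.

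Subtract the $\sigma_\lambda$ from $\sigma$, and their partners under (4.1) from $\sigma'$. Now $\operatorname{sign}\sigma'=0$. By Lemma 2, $\sigma'$ is induced from the trivial group, where $c$ is null-homotopic. Hence $T_\mu\sigma=c\sigma'=0$, which completes the induction.

**Step 4: the first set lies in the third.** For a function $\varphi$, let $\varphi_j$ be its part supported on $G_j\setminus G_{j-1}$. The indicator function of this set lies in $R(G)[\frac12]$.

Let $\varphi\in\operatorname{sign}\ker T_W$. Step 3 gives (2). Since $\Lambda(\lambda)\subset\Lambda(\lambda^q)$, it also shows that an odd multiple of $\varphi_j$ is admissible on $G_j$. So is a $2$-power multiple, because $\varphi_j\in R(G)[\frac12]$. Admissible functions form a group by Lemma 3, so (3) follows.

**Step 5: the third set lies in the second.** We may assume $\varphi=\varphi_j$. It suffices to check membership at $2$ and after inverting $2$.

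At $2$, suppose $\varepsilon_d\varphi\ne0$. By (2), some $\lambda$ in $W\otimes\mathbb C$ equals $-1$ on the elements of order $2^jd$. By (3), $\varphi\in\Lambda(\lambda^q)$. The characters $\lambda$ and $\lambda^q$ have the same kernel on the subgroup $G'$ of order $2^rd$. Restricting to $G'$ and inducing back gives $\varepsilon_d\varphi\in\Lambda(\lambda)_{(2)}$, by F6.

Away from $2$, we use the fact that a virtual character supported on a union of subgroups is a sum of virtual characters induced from them. Rationally this is clear. For a cyclic $p$-group, the subgroups $\operatorname{Ind}R(K)$ form a flag of direct summands. Tensoring adapted bases over all $p$ gives a basis of $R(G)$ in which each $\operatorname{Ind}R(K)$ is spanned by a subset. So the fact holds integrally.

Apply it to the subgroups $\lambda^{-1}(\pm1)$ with $\lambda^{-1}(-1)\subset G_j\setminus G_{j-1}$. Multiply by the indicator function of $G_j\setminus G_{j-1}$, and symmetrize. This writes $\varphi$ as a sum of $k$-symmetric elements of $R(G)[\frac12]$, each supported on some $\lambda^{-1}(-1)$. These lie in $\Lambda(\lambda)[\frac12]$ by Lemma 3. ∎

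## 5. Torsion

**Lemma 6.** *Let $\lambda\ne1$ have $2$-power order $\ell$ and kernel $K$.*

*(i) The groups $L^s_1(\mathbb R_-)$ and $L^s_2(\lambda)$ are torsion-free.*

*(ii) If $y\in L_0(\mathbb ZK)$ and $T_\lambda\operatorname{Ind}y$ comes from $L^s_2(\lambda)$, then $\operatorname{sign}y\in2R(K)$.*

*Proof.* The map $\mathrm{Wh}(K)\to\mathrm{Wh}(G)$ is injective, and we claim its cokernel is torsion-free. It suffices to treat index two. For a unit $v$, let $v'$ be obtained by negating its coefficients outside $K$. If $v$ has finite order in the cokernel, then $v'/v$ has finite order and is congruent to $1$ modulo $2$. So $v'=\pm v$, and $v$ is supported on one coset of $K$. This proves the claim.

The $1$-skeleton of $S^\lambda$ consists of rays permuted by $G/K$. By injectivity, its $L^s$-theory is $L^s(\mathbb ZK\to\mathbb ZG)$. The same applies to $S^{\mathbb R_-}$, with twisted orientation. So $L^s_1(\mathbb R_-)$ embeds in $L_0^s(\mathbb ZH)$, where $H$ has index two, and is torsion-free by F4.

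Suppose a $2$-cell of isotropy $K'$ is attached to such a $1$-skeleton, with cellular boundary $1-g$. This boundary is zero on $K$-groups. The finite group $\tilde K_0(\mathbb ZK')$ therefore maps into $\mathrm{Wh}(G)/\mathrm{Wh}(K)$, so
$$\tilde K_0(\mathbb ZK')\to\mathrm{Wh}_1(\text{1-skeleton})\ \text{ is zero.}\tag{5.1}$$
Hence $\tau_{\le1}$ preserves the cofibration of Whitehead spectra given by the $2$-cell of $S^\lambda$. By F2 and F4, there is an exact sequence
$$0\to L_2^s(\mathbb ZG)/L^s_2(\mathbb ZK)\xrightarrow{\,c\,}L_2^s(\lambda)\to L_0^p(\mathbb ZK).\tag{5.2}$$
The outer groups are torsion-free by F4. This proves (i).

For (ii), induce to the cyclic group of order $4|G|$, extending $\lambda$ with the same kernel. So we may assume $8\mid\ell$. By F4 there is $\tau\in L^s_0(\mathbb ZG)$ whose multisignature restricts to $\ell\operatorname{sign}y$ on $K$.

Then $T_\lambda(\operatorname{Ind}y-\tau)$ has a simple lift, whose image in $L_0^p(\mathbb ZK)$ has zero multisignature. By (5.2), this lift is $c\tau'$ with $\tau'\in L^s_2(\mathbb ZG)$. Lemma 4 gives
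$$(\lambda+1)\operatorname{sign}(\operatorname{Ind}y-\tau)=(\lambda-1)\operatorname{sign}\tau',$$
where both sides vanish on $K$. Hence $2\operatorname{Ind}\operatorname{sign}y\in4R(G)$, which proves (ii). ∎

**Proposition 7.** *Let $W^G=0$ and $N=2k+\dim W$. If $x\in L^s_N(W)$ vanishes in $L_N(W)$, then its image in $L_N^h(W)$ lies in $T_W\operatorname{Ind}_1^GL_{2k}(\mathbb Z)$.*

*Proof.* First suppose $N\equiv1$ or $2\pmod4$. We show that the image is zero.

**Step 1: reduction to dimension at most four.** By F2, $x$ is $2$-primary torsion. By F6 we may treat each $\varepsilon_dx$ separately and restrict to the subgroup of order $2^rd$. So we work in the $\varepsilon_q$-component, and now allow $W^G$ to have any even dimension.

In this component $W^{G_0}\subset W$ induces isomorphisms, so we may assume that $G_0$ acts trivially. If $\dim W^G\ge2$, then $L^h(W)=L(W)$ and we are done. If $W=0$, use F4.

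Otherwise write $W=W_0\oplus\mu\oplus\cdots$ with non-increasing kernels. Here $W_0=\mathbb R_-$ if $N$ is odd, and $W_0$ is a character $\lambda$ if $N$ is even. All later summands are characters. Note that $N\equiv\dim W_0\pmod4$.

If $W=W_0$, then Lemma 6(i) gives $x=0$. Summands after $\mu$ add cells of dimension at least four, which do not change $\tau_{\le1}\mathbf{Wh}$. Since $x$ comes from the Tate spectrum of this truncation, we may assume $W=W_0\oplus\mu$.

**Step 2: the fibre of $c$.** Put $K'=\ker\mu$ and $A=K_{-1}(\mathbb ZK')$. Consider the cofibration
$$Y=S(\mu)_+\wedge S^{W_0}\to S^{W_0}\to S^W .$$
The space $Y$ has two cells of type $G/K'$, in dimensions $\dim W_0$ and $\dim W_0+1$. We claim that the fibre of $\tau_{\le1}\mathbf{Wh}(W_0)\to\tau_{\le1}\mathbf{Wh}(W)$ is the bottom Postnikov section of $\mathbf{Wh}(Y)$.

- Suppose $W_0=\lambda$. The cellular boundary in $Y$ is zero on $K$-groups, so the bottom group is $\mathrm{Wh}_1(Y)=A$. It injects into $\mathrm{Wh}_1(\lambda)$. Indeed, its map to the $2$-cell of $S^\lambda$ is $\ell\operatorname{Ind}:A\to K_{-1}(\mathbb Z\ker\lambda)$, and $A$ is torsion-free.
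- Suppose $W_0=\mathbb R_-$. The boundary is $2$, so the bottom group is $\mathrm{Wh}_0(Y)=A/2A$. The group $\mathrm{Wh}_1(Y)$ is a quotient of $\tilde K_0(\mathbb ZK')$, and it maps to zero by (5.1).

Let $\Psi$ be the fibre of $\mathbf L^s(W_0)\to\mathbf L^s(W)$. By the claim and F2, $\Psi$ has two layers. The lower cell of $Y$ carries $\mathbf L^p(\mathbb ZK')$. The upper cell carries $\mathbf L(\mathbb ZK')$ in the first case and $\mathbf L^p(\mathbb ZK')$ in the second.

If $q=1$, then $A=0$ and the two truncations agree. We are then reduced to $W=W_0$, which is done.

**Step 3: the case $q>1$.** In the $\varepsilon_q$-component, $L^p_{\rm odd}$ vanishes, and $L^p_{\rm even}\subset L_{\rm even}$ are detected by $\operatorname{sign}$. This follows from F4 and Lemma 2. Hence $\pi_{N-1}\Psi\to L_{N-1}(Y)$ is injective, and so $x=cx_0$ with $x_0\in L^s_N(W_0)$.

The image of $x_0$ in $L_N(W_0)$ comes from $L_N(Y)$. By Lemma 3(i),
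$$L_N(Y)\cong L_0(S(\mu)_+)=L_0(\mathbb ZK')\oplus L_{-1}(\mathbb ZK').$$
The second summand has zero multisignature, so it maps to zero in $L_0(\mathbb ZG)$. The image of $x_0$ is therefore $T_{W_0}\operatorname{Ind}y$ with $y\in L_0(\mathbb ZK')$.

Lemma 6(ii) shows that $\operatorname{sign}y$ is even. (If $W_0=\mathbb R_-$, first apply $T_{\mathbb R_-}$ once more.) By Lemma 2, $y$ comes from $L_0^p(\mathbb ZK')$, and so defines an element of $\pi_N\Psi$.

Subtract the image of this element from $x_0$. This leaves $cx_0$ unchanged and makes $x_0$ vanish in $L_N(W_0)$. Then $x_0$ is torsion, and Lemma 6(i) gives $x_0=0$.

**Step 4: the other residues of $N$.** Let $U$ be a faithful character. By (2.1), $cx=T_Ux'$ in $L^s_N(W\oplus U)$, for some $x'\in L^s_{N-2}(W)$ that vanishes in $L_{N-2}(W)$. We have shown that $x'$ vanishes in $L^h$.

So the image of $x$ in $L^h_N(W)$ is killed by $c$. By (2.1) again, it comes from
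$$L_N(S(U)_+\wedge S^W)=T_WL_{2k}(S(U)_+).$$
Finally, $L_{2k}(S(U)_+)=L_{2k}(\mathbb Z[\mathbb Z])=L_{2k}(\mathbb Z)$. ∎

## 6. Proof of Theorem 1

The shears in the next proof are a version of Klee's trick.

**Lemma 8.** *Suppose $V_1\oplus Z\sim_tV_2\oplus Z$. Then for some free $U$ there is a $G$-homeomorphism*
$$S(V_2\oplus U)\times(Z\oplus\mathbb R)\to S(V_1\oplus U)\times(Z\oplus\mathbb R)$$
*that moves the second coordinate a bounded distance.*

*Proof.* Let $h:V_2\oplus Z\to V_1\oplus Z$ be a $G$-homeomorphism. For each subgroup $K\ne1$ in turn, precompose $h$ with $(h|Z^K)^{-1}$ times the identity on the orthogonal complement of $Z^K$. Each correction preserves the earlier ones. Afterwards $h$ is the identity on $\Sigma=\bigcup_{K\ne1}Z^K$.

The $G$-map $D:Z\to V_1\oplus Z$ given by $D(w)=w-h(w)$ vanishes on $\Sigma$. We factor it through a free representation. Choose a $G$-map $\alpha:Z\setminus\Sigma\to S(U_0)$, with $U_0$ free and large. By general position, embed the free $G$-manifold $S(U_0)\times S(V_1\oplus Z)$ equivariantly in $S(U)$, with $U$ free. Define $\phi:Z\to U$ by
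$$\phi(w)=|D(w)|\cdot\big(\alpha(w),\,D(w)/|D(w)|\big),$$
with $\phi(w)=0$ where $D(w)=0$. Extend the projection to $S(V_1\oplus Z)$ conically, and then over $U$ by Tietze's theorem and averaging. This gives a $G$-map $\psi:U\to V_1\oplus Z$ with $\psi\phi=D$.

Now compose, in this order,
$$(v,w,y)\mapsto(v,w,y+\phi w),\quad h\times1_U,\quad(x,y)\mapsto(x+\psi y,y),\quad(v,w,y)\mapsto(v,w,y-\phi w).$$
The result is a $G$-homeomorphism $V_2\oplus Z\oplus U\to V_1\oplus Z\oplus U$ that fixes $Z$ pointwise.

Compactify, and remove $Z\cup\infty=S(Z\oplus\mathbb R)$. This gives a homeomorphism $(v,x)\mapsto(v',x')$ between the required products. As $|x|\to\infty$, we have $|x'|\to\infty$, and the angle between $x$ and $x'$ tends uniformly to zero.

Choose radii $R_i\to\infty$ such that this angle is at most $1/i$ beyond $R_i$, and such that if either of $|x|,|x'|$ is at most $R_i$, then the other is at most $R_{i+1}$. Conjugate by a radial homeomorphism sending $R_i$ to $i$. The result is bounded. ∎

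**The surgery obstruction.** Put $Z=W\oplus\mathbb R^\nu$ and suppose $k\ge2$. A normal cobordism from $f/G$ to the identity has an obstruction $\sigma\in L^h_{2k}(\mathbb ZG)$. Its multisignature is $\pm\rho$ away from $1$ [W70, Ch. 14], and its Tate torsion class is that of $u$. By changing the cobordism we can add any element of $L_{2k}(\mathbb Z)$. For $k=2$ we use topological transversality in dimension four [FQ].

Since $S(V_1)\times_G(Z\oplus\mathbb R)\simeq S(V_1)/G$, product with $Z\oplus\mathbb R$ is bijective on normal invariants, including those relative to the boundary of a cylinder. The bounded surgery sequence and $s$-cobordism theorem [FP, HP91] therefore give the following when $2k+\dim Z\ge5$.

> **(S)** The map $f\times1_{Z\oplus\mathbb R}$ is boundedly $G$-homotopic to a homeomorphism if and only if some normal cobordism has $T_Z\sigma=0$ in $L^h(Z)=L^s(Z\oplus\mathbb R)$.

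The group $L^h(Z)$ is $L^h(W)$, $L^p(W)$ or $L(W)$, according as $\nu=0$, $\nu=1$ or $\nu\ge2$. By F3, the torsion of $T_W\sigma$ is $\{u\}$. So for $\nu\le1$, the Rothenberg sequences show that (4) holds exactly when $T_Z\sigma$ comes from $L^s(W)$.

**Necessity.** The homeomorphism of Lemma 8 is boundedly $G$-homotopic to $f'\times1$, for a $G$-homotopy equivalence $f'$ of spheres. Its degree gives $\prod a_i\equiv\prod b_i$, and $f'\simeq f*1$. Take $U$ large. Then (S) and Proposition 5 give (1)–(4) for the pair $V_i\oplus U$.

We remove $U$ one character $\mu$ at a time.

1. The normal invariant of $f$ is the restriction of that of $f*1$.
2. Adding $\mu$ multiplies $\rho$ by $\gamma(\mu)$. This factor vanishes only at the element of order two, where $\rho$ vanishes anyway.
3. By (2), $\rho=0$ on $G_0$. Since $\gamma(-\zeta)=\gamma(\zeta)^{-1}$, also $\rho=0$ on $G_1$. For $j\ge2$, $\gamma(\mu)$ takes unit values on $G_j\setminus G_{j-1}$, so (4.2) is bijective and admissibility descends.
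4. The torsion $u$ is unchanged.

**Sufficiency.** If $k=1$, then (1) gives $V_1\cong V_2$. If $Z=0$, then (2) and [AB] do. Otherwise (S) applies. Choose a normal cobordism, with obstruction $\sigma$.

By Proposition 5, some $\sigma_0\in\ker T_W\subset L_{2k}(\mathbb ZG)$ has the same multisignature as $\sigma$ away from $1$. So $\operatorname{sign}(\sigma-\sigma_0)$ is a multiple of the regular character. That multiple is the multiplicity of the trivial character, so it lies in $\operatorname{sign}L_{2k}(\mathbb Z)$. By Lemma 2, $\sigma-\sigma_0$ comes from $L_{2k}(\mathbb Z)$. We may thus change the cobordism so that $T_W\sigma=0$ in $L(W)$.

If $\nu\ge2$, this already says $T_Z\sigma=0$ in $L^h(Z)$. If $\nu\le1$, then (4) says that $T_Z\sigma$ comes from some $x\in L^s(W)$, and this $x$ vanishes in $L(W)$. By Proposition 7, another change by $L_{2k}(\mathbb Z)$ makes $T_Z\sigma=0$.

Now (S) gives a bounded $G$-homeomorphism $S(V_2)\times(Z\oplus\mathbb R)\to S(V_1)\times(Z\oplus\mathbb R)$. It extends, by the identity on $S(Z\oplus\mathbb R)$, to the joins $S(V_i\oplus Z\oplus\mathbb R)$. Deleting the fixed point $(0,0,1)$ gives the similarity. ∎

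## 7. Comparison with Theorems A–E of [II]

### Theorems A and B

**Corollary 9.** *Let $4$ divide $|G|>4$, let $H$ have index two, and let $\nu\le1$. Then $V_1\oplus\mathbb R_-\oplus\mathbb R^\nu\sim_tV_2\oplus\mathbb R_-\oplus\mathbb R^\nu$ if and only if $\prod a_i\equiv\prod b_i$, $\operatorname{Res}_HV_1\cong\operatorname{Res}_HV_2$, and (4) holds.*

Since $\mathrm{Wh}(\mathcal C_{\mathbb R_-})=\mathrm{Wh}(\mathbb ZH\to\mathbb ZG)$, the cases $\nu=0$ and $\nu=1$ are their Theorems A and B.

*Proof.* Necessity follows from Theorem 1 and [AB].

Conversely, the first two conditions imply that $f*1_{S(U)}$ has trivial normal invariant for every free $U$ [CS, §2]. Conditions (1)–(4) survive the removal of a free summand, so we may assume that $k$ is even.

Choose a normal cobordism that extends over the $2k$-cell of the next lens space. Its universal cover, capped off with discs, then bounds. So $\operatorname{sign}\sigma$ vanishes at $1$, and hence on all of $H$. Therefore $T_{\mathbb R_-}\sigma$ is torsion.

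By (4), its image in $L(\mathbb R_-)$ comes from the torsion-free group $L_1^s(\mathbb R_-)$, so that image is zero. Proposition 5 now gives (2) and (3). ∎

### Theorem C is false as stated

Let $W$ be complex with $W^G=0$. Theorem C asserts a similarity with $W\oplus\mathbb R_-\oplus\mathbb R$ whenever:

- (i) all the maps $f*1_{S(U)}$ have trivial normal invariant;
- (ii) there is a similarity over $H$ with $W\oplus\mathbb R$;
- (iii) $\{u\}$ lies in a specified subgroup of Tate cohomology.

Take $G=C_{192}$, $V_1=4t$ and $V_2=4t^{65}$. These are isomorphic, preserving orientation, over each Sylow subgroup. So (i) holds over every subgroup. Since $65^2\equiv1\pmod{192}$, $u$ is the square of the torsion for the pair $2t,2t^{65}$. So $\{u\}=0$ over every subgroup.

The two representations are isomorphic over $C_6$. Apply Theorem C successively to $C_{12},C_{24},\dots,C_{192}$, with $W$ large enough at each step. It would give $V_1\oplus Z\sim_tV_2\oplus Z$ for some $Z$.

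Now test (3) on $G_2=C_{12}$. Where $t(g)=e^{i\theta}$, we have
$$\rho(g)=\cot^4(\theta/2)-\cot^4(5\theta/2).$$
This equals $112\sqrt3,\ 0,\ -112\sqrt3$ at $\theta=\pm30^\circ,\pm90^\circ,\pm150^\circ$ respectively. Hence
$$m_t=\frac{672}{192}=\frac72 .$$
This is not an integer, so no such $Z$ exists.

The proof in [II] fails at its Lemma 8.3. That lemma asserts that the $L$-theory of $W\times\mathbb R_-$ away from $\mathbb R_-$ is rationally zero. For $W$ free of dimension two, the Thom isomorphism identifies it with a shift of $L_*(\mathbb Z[\mathbb Z])$, which is rationally nonzero. The sign from the orientation character cancels the sign from reversing $\mathbb R_-$.

### Theorems D and E are false as stated

Theorem D asserts that $t-t^7$ has order four modulo stable similarity over $C_{12}$. Take $V_1=2t$ and $V_2=2t^7$. Condition (1) holds, by restriction to Sylow subgroups. The function $\rho$ is $-8\sqrt3$ at $\pm30^\circ$, is $8\sqrt3$ at $\pm150^\circ$, and is zero elsewhere. So for $\chi=1,t,t^2,t^3$ we get $m_\chi=0,-4,0,0$, which is admissible. Theorem 1 gives
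$$2t\oplus\mathbb R_-\oplus\mathbb R^2\sim_t2t^7\oplus\mathbb R_-\oplus\mathbb R^2 .$$
This agrees with [CSSW, Theorem 1(i)], which [II] set out to correct.

Theorem E asserts that $4t$ and $4t^5$ are stably similar over $C_{16}$. On $G_3=C_8$, the function $\rho$ is $24\sqrt2$ at $\pm45^\circ$ and $-24\sqrt2$ at $\pm135^\circ$. So $m_t=96/16=6$. Since $X_4=\{t\}$ and $\pi_4=0$, this violates (c).

## References

- **[I]** I. Hambleton, E. K. Pedersen, *Topological equivalence of linear representations for cyclic groups: I*, Ann. of Math. 161 (2005), 61–104.
- **[II]** I. Hambleton, E. K. Pedersen, *Topological equivalence of linear representations for cyclic groups: II*, Forum Math. 17 (2005), 959–1010. Numbering as in arXiv:math/0109036.
- **[AB]** M. Atiyah, R. Bott, *A Lefschetz fixed point formula for elliptic complexes II*, Ann. of Math. 88 (1968).
- **[Bak]** A. Bak, *The computation of surgery groups of finite groups with abelian 2-hyperelementary subgroups*, Lecture Notes in Math. 551 (1976).
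- **[Ca]** D. Carter, *Lower K-theory of finite groups*, Comm. Algebra 8 (1980).
- **[CP]** G. Carlsson, E. K. Pedersen, *Controlled algebra and the Novikov conjectures for K- and L-theory*, Topology 34 (1995).
- **[CS]** S. Cappell, J. Shaneson, *Non-linear similarity*, Ann. of Math. 113 (1981).
- **[CSSW]** S. Cappell, J. Shaneson, M. Steinberger, J. West, *Nonlinear similarity begins in dimension six*, Amer. J. Math. 111 (1989).
- **[CSSWW]** S. Cappell, J. Shaneson, M. Steinberger, S. Weinberger, J. West, *The classification of nonlinear similarities over $\mathbb Z_{2^r}$*, Bull. Amer. Math. Soc. 22 (1990).
- **[FP]** S. Ferry, E. K. Pedersen, *Epsilon surgery theory*, LMS Lecture Notes 227 (1995).
- **[FQ]** M. Freedman, F. Quinn, *Topology of 4-Manifolds*, Princeton, 1990.
- **[HP91]** I. Hambleton, E. K. Pedersen, *Bounded surgery and dihedral group actions on spheres*, J. Amer. Math. Soc. 4 (1991).
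- **[HP04]** I. Hambleton, E. K. Pedersen, *Identifying assembly maps in K- and L-theory*, Math. Ann. 328 (2004).
- **[HsP]** W.-C. Hsiang, W. Pardon, *When are topologically equivalent orthogonal transformations linearly equivalent?*, Invent. Math. 68 (1982).
- **[HT]** I. Hambleton, L. Taylor, *A guide to the calculation of the surgery obstruction groups for finite groups*, Ann. of Math. Studies 145 (2000).
- **[Mi]** J. Milnor, *Whitehead torsion*, Bull. Amer. Math. Soc. 72 (1966).
- **[MR]** I. Madsen, M. Rothenberg, *On the classification of G-spheres I*, Acta Math. 160 (1988).
- **[O]** R. Oliver, *Whitehead Groups of Finite Groups*, Cambridge, 1988.
- **[R81]** A. Ranicki, *Exact Sequences in the Algebraic Theory of Surgery*, Princeton, 1981.
- **[R92]** A. Ranicki, *Lower K- and L-theory*, Cambridge, 1992.
- **[Sch]** W. Scharlau, *Quadratic and Hermitian Forms*, Springer, 1985.
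- **[W70]** C. T. C. Wall, *Surgery on Compact Manifolds*, Academic Press, 1970.
- **[W76]** C. T. C. Wall, *Classification of Hermitian forms VI: Group rings*, Ann. of Math. 103 (1976).
- **[WW]** M. Weiss, B. Williams, *Automorphisms of manifolds and algebraic K-theory II*, J. Pure Appl. Algebra 62 (1989).
- **[Y]** C. Young, *Normal invariants of lens spaces*, Canad. Math. Bull. 41 (1998).
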